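\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[An exact blow-up criterion]{An exact blow-up criterion for a double nonlocal heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the equation
$$
(\mathcal D_t+\mathcal L_x)u=u^p,\qquad x\in\R^N,\ t>0,\quad p>1,
$$
has a nontrivial nonnegative global solution. Here $\mathcal D_t$ is a time derivative with a general nonincreasing memory kernel $\kappa$, and $\mathcal L_x$ is an arbitrary symmetric L\'evy operator. The answer is an explicit necessary and sufficient condition on $\kappa$ and the symbol of $\mathcal L_x$, and it comes with two-sided lifespan estimates. We need no homogeneity, no smoothing effect, no restriction on the dimension and no monotonicity of the conjugate kernel.

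It follows that the Fujita exponent never depends on the memory, although the behaviour at that exponent does. For $\mathcal L_x=(-\Delta)^{\beta/2}$ and $p=1+\beta/N$, global solutions exist if and only if $\liminf_{t\to\infty}t\kappa(t)/\int_0^t\kappa>0$.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the problem
\begin{equation}\label{P}
\begin{cases}
(\mathcal D_t+\mathcal L_x)u=u^p&\text{in } Q_T=\R^N\times(0,T),\\
u(x,0)=u_0(x),
\end{cases}
\end{equation}
where $N\ge1$, $p>1$ and $0\le u_0\in X=L^1(\R^N)\cap L^\infty(\R^N)$. The time operator is
$$
\mathcal D_tf(t)=bf'(t)+\partial_t\int_0^t\kappa(t-s)(f(s)-f(0))\,ds,
$$
and we only require
\begin{equation}\label{K}\tag{K}
\begin{gathered}
b\ge0,\quad 0\le\kappa\in L^1_{loc}([0,\infty))\text{ nonincreasing},\quad\kappa(\infty)=0,\\
b>0\ \text{ or }\ \kappa(0^+)=\infty.
\end{gathered}
\end{equation}
This covers the usual derivative and the Caputo, tempered and distributed order derivatives. The spatial operator is the Fourier multiplier with symbol
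\begin{equation}\label{J}\tag{J}
m(\xi)=\xi\cdot A\xi+\int_{\R^N}(1-\cos(z\cdot\xi))\,\J(dz),
\end{equation}
where $A$ is a nonnegative symmetric matrix and $\J$ is an even nonnegative measure with $\int\min\{1,|z|^2\}\J(dz)<\infty$. Its heat kernel is the probability measure $G_\tau$ with $\widehat G_\tau=e^{-\tau m}$.

Solutions are nonnegative, bounded on bounded time intervals, and understood in the mild sense of Definition~\ref{def-mild}. Conditions \eqref{K} and \eqref{J} are in force everywhere.

\medskip
\noindent{\sc Earlier results on blow-up}

For $\partial_t-\Delta$, all nontrivial solutions blow up if and only if $p\le1+2/N$, see \cite{Fu,Ha,KST,We}. For $\partial_t+(-\Delta)^{\beta/2}$ the condition is $p\le1+\beta/N$, see \cite{NS,Su}. Integrable kernels $\J$ are treated in \cite{GQ,Al}. With a Caputo derivative the exponent stays the same, but the critical case has global solutions. This is due to Zhang and Sun \cite{ZS} for $\beta=2$ and to Cort\'azar, Quir\'os and Wolanski \cite{CQW} for $\beta<2$. Fino and Majdoub \cite{FM} add a time dependent coefficient to that model, and Vergara and Zacher \cite{VZ} study general memory kernels in bounded domains. For equations without memory there are recent sufficient conditions, for blow-up and for global existence, in terms of abstract semigroups \cite{CFL,MP}, and integral criteria on graphs \cite{GHHS}.

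The closest work is that of Ferreira and de Pablo \cite{FP}. They take $b=0$ and assume that $\kappa$ has a \emph{nonincreasing} conjugate kernel $\ell$, meaning $\int_0^t\kappa(s)\ell(t-s)\,ds\equiv1$. This forces $\kappa(0^+)=\infty$, so \eqref{K} holds. In space they assume
\begin{equation}\label{J0}\tag{J0}
A=0,\qquad\J\not\equiv0\text{ is a radial function, nonincreasing near infinity.}
\end{equation}
Write $f\asymp g$ when $f/g$ lies between two positive constants. Their Theorem~1.1 states the following.
\begin{itemize}
\item If $\J(z)\le c|z|^{-N-\gamma}$ for $|z|>1$, some solutions blow up. If also $\kappa(t)\asymp t^{-\alpha}$, $0<\alpha<1$, all nontrivial ones do when $p<1+\min\{\gamma,2\}/N$.
\item If $\kappa(t)\asymp t^{-\alpha}$ and $\J(z)\ge c|z|^{-N-\omega}$ for $|z|>1$, there are global solutions when $p\ge1+\varpi/N$, $\varpi=\min\{\omega,2\}$, under two further conditions. One is $\J(z)\ge c|z|^{-N-\beta}$ for $|z|<1$ with $\beta>\frac{N\varpi}{N+\varpi}$. The other is $N<2\beta$, unless $\mathcal D_t$ is exactly the Caputo derivative.
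\end{itemize}
They leave open whether the lower bound on $\beta$ is needed.

We show that neither of the two further conditions is needed, and we replace all the power bounds by one exact criterion. The memory enters through
$$
k(t)=b+\int_0^t\kappa(s)\,ds,\qquad h(t)=\frac t{k(t)},
$$
and the diffusion through
$$
v(\lambda)=\big|\{\xi:|\xi|\le1,\ m(\xi)\le\lambda\}\big|.
$$
For $0<T\le\infty$ put
\begin{equation}\label{Lambda}
\Lambda(T)=\sup_{0<t<T}\ \frac1{k(t)}\int_0^t v\Big(\frac{k(s)}s\Big)^{p-1}ds .
\end{equation}
This quantity is positive, and it is finite for $T<\infty$.

Sizes are measured with the following norms. If $G_1$ has a nonzero absolutely continuous part, we set $[f]_q=\max\{\|f\|_q,\|f\|_\infty\}$. This happens whenever $\J$ is a nonzero function or $A$ is positive definite, and then $[\,\cdot\,]_1$ is the norm of $X$. If $G_1$ is singular, we set
$$
[f]_q=\Big(\sum_{n\in\mathbb Z^N}\|f\|^q_{L^\infty(n+[0,1)^N)}\Big)^{1/q}.
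$$

\begin{teo}\label{main}
Assume \eqref{K} and \eqref{J}, and let $p>1$.
\begin{itemize}
\item[(i)] If $\Lambda(\infty)=\infty$, every nontrivial solution of \eqref{P} blows up in finite time.
\item[(ii)] If $\Lambda(\infty)<\infty$ and $[u_0]_1$ is small, the solution is global, bounded, and tends to zero uniformly as $t\to\infty$.
\item[(iii)] Let $\varphi\ge0$ with $0<[\varphi]_1<\infty$, and let $T_\varepsilon$ be the maximal existence time for $u_0=\varepsilon\varphi$. In both cases $T_\varepsilon<\infty$ for large $\varepsilon$. There are $c_1,c_2>0$, independent of $\varepsilon$, such that
$$
c_1\varepsilon^{1-p}\le\Lambda(T_\varepsilon)\le c_2\varepsilon^{1-p}\qquad\text{whenever }T_\varepsilon<\infty.
$$
\end{itemize}
\end{teo}

From now on ``global solution'' means a nontrivial one. The first consequence is a formula for the Fujita exponent in which $\mathcal D_t$ does not appear.

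\begin{cor}\label{cor-exp}
Let $p_*=1+\inf\{q>0:v(\lambda)^q=O(\lambda)\text{ as }\lambda\to0\}\in[1,\infty]$. There are no global solutions if $1<p<p_*$, and there are global solutions if $p>p_*$. Under \eqref{J0},
$$
p_*=1+\frac1N\limsup_{r\to0}\frac{\log M(r)}{\log r},\qquad M(r)=\int_{\R^N}\min\{1,r^2|z|^2\}\J(z)\,dz.
$$
\end{cor}

What happens at $p_*$ does depend on the memory. The relevant condition is
\begin{equation}\label{K*}\tag{K$_*$}
\liminf_{t\to\infty}\frac{t\kappa(t)}{k(t)}>0.
\end{equation}
It holds if $\kappa(t)\asymp t^{-\alpha}$, $0<\alpha<1$, or $\kappa(t)\asymp1/\log t$ at infinity. It fails if $\kappa$ is integrable, as for the tempered kernel $t^{-\alpha}e^{-t}$, and if $\kappa(t)\asymp1/t$ at infinity.

\begin{cor}\label{cor-crit}\
\begin{itemize}
\item[(a)] Under \eqref{K*}, global solutions exist if and only if $v(\lambda)^{p-1}=O(\lambda)$ as $\lambda\to0$. If \eqref{J0} also holds, this means $\liminf_{r\to0}r^{-N(p-1)}M(r)>0$.
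\item[(b)] If $\kappa\in L^1(0,\infty)$, global solutions exist if and only if
$$
\int_0^1v(\lambda)^{p-1}\lambda^{-2}\,d\lambda<\infty.
$$
\item[(c)] If $m(\xi)\asymp|\xi|^\beta$ for $|\xi|\le1$, then $p_*=1+\beta/N$. For $p=p_*$, global solutions exist if and only if \eqref{K*} holds.
\end{itemize}
\end{cor}

These statements contain \cite[Theorem 1.1]{FP}. The upper bound on the tail of $\J$ gives $M(r)=O(r^\sigma)$ for all $\sigma<\min\{\gamma,2\}$, so $p_*\ge1+\min\{\gamma,2\}/N$. The lower bound gives $M(r)\ge cr^\varpi$, so (a) yields global solutions for $p\ge1+\varpi/N$. This holds in every dimension, even for bounded $\J$.

Theorem~\ref{main} also decides the cases outside Corollary~\ref{cor-crit}. For example, assume \eqref{J0} with $\J(z)\asymp|z|^{-N-2}$ at infinity, and let $p=1+2/N$. Then $v(\lambda)^{p-1}\asymp\lambda/\log(1/\lambda)$ for small $\lambda$. There are no global solutions if $\kappa$ is integrable, but there are if $\kappa(t)\asymp1/t$ at infinity.

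\medskip
\noindent{\sc Organization of the paper}

Section~\ref{sec-pair} represents the fundamental pair by a subordinator and proves a renewal estimate, Proposition~\ref{prop-ren}. This is the main new tool, and it replaces the monotonicity of $\ell$. Section~\ref{sec-basic} contains the local theory. Blow-up is treated in Section~\ref{sec-bu}, by adapting an inequality from nonlinear potential theory \cite{BC,KV,GV}. Global solutions are built in Section~\ref{sec-gl}, and the corollaries are proved in Section~\ref{sec-crit}. The facts we need about $m$ and $G_\tau$ are proved in the Appendix.

Throughout, $p'=p/(p-1)$, and $c,C$ are positive constants that may vary from line to line.

\section{The fundamental pair}\label{sec-pair}

By \eqref{K}, the function $h$ is continuous and nondecreasing, with $h(0):=h(0^+)=0$ and $h(\infty)=\infty$. Since $h(t)/t$ is nonincreasing, $h(2t)\le2h(t)$.

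\subsection{The subordination formulas}

We use the standard representation of $\mathcal D_t$ by a subordinator, see \cite{Ch}; our reference for subordinators is \cite{Be}. Take $\kappa$ right-continuous, and let $\nu$ be the measure on $(0,\infty)$ with $\nu((r,\infty))=\kappa(r)$. Then
$$
k(r)=b+\int\min\{s,r\}\,\nu(ds).
$$
Let $\Pi$ be a Poisson process on $(0,\infty)^2$ with intensity $d\sigma\,\nu(ds)$, and put
$$
S_\tau=b\tau+\sum_{(\sigma,s)\in\Pi,\ \sigma\le\tau}s,\qquad E_t=\inf\{\tau:S_\tau\ge t\}.
$$
Thus $\tau<E_t$ if and only if $S_\tau<t$. Moreover $\EE e^{-\lambda S_\tau}=e^{-\tau\phi(\lambda)}$, where $\phi(\lambda)=b\lambda+\lambda\int_0^\infty e^{-\lambda s}\kappa(s)\,ds$, and $\phi(\infty)=\infty$ by \eqref{K}. Define
$$
Z_t=\EE\,G_{E_t},\qquad
P_\tau f(t)=\EE\big[G_\tau*f(t-S_\tau);\,S_\tau<t\big],\qquad
\Y f=\int_0^\infty P_\tau f\,d\tau,
$$
where $f(t)=f(\cdot,t)$. If functions are extended by zero for $t\le0$, then $P_\tau$ is a semigroup of convolutions with probability measures on $\R^{N+1}$.

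The Fourier--Laplace transforms of $Z_t$ and of the kernel of $\Y$ are
$$
\frac{\phi(\lambda)/\lambda}{\phi(\lambda)+m(\xi)}\qquad\text{and}\qquad\frac1{\phi(\lambda)+m(\xi)}.
$$
Hence $Z_t*u_0+\Y f(t)$ is the Duhamel formula for $(\mathcal D_t+\mathcal L_x)u=f$. In the setting of \cite[Section 2]{FP} the two kernels are the fundamental pair $(Z_t,Y_t)$ defined there.

We will use the Mecke formula \cite[Theorem 4.1]{LP}: for measurable $f\ge0$,
$$
\EE\sum_{(\sigma,s)\in\Pi}f(\sigma,s,\Pi)=\iint\EE f\big(\sigma,s,\Pi\cup\{(\sigma,s)\}\big)\,\nu(ds)\,d\sigma.
$$
Let $S^r_\tau$ be defined like $S_\tau$, with each jump $s$ replaced by $\min\{s,r\}$. Then $S^r_\tau-\tau k(r)$ is a centred martingale with variance at most $\tau rk(r)$. Let $O_I$ be the total time that $S$ spends in the set $I$. The next facts are classical.

\begin{lema}\label{lem-S}
Let $r,t,\tau>0$, and let $I=[r_0,r_0+r)$ with $r_0\ge0$.
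\begin{itemize}
\item[(i)] $\EE\min\{S_\tau,r\}\le\tau k(r)$, and $\PP(E_r\le\tau)=\PP(S_\tau\ge r)\le\tau/h(r)$.
\item[(ii)] $\EE E_r\le2h(r)$, $\ \EE O_I\le2h(r)\PP(S\text{ visits }I)$, and $\EE O_I^2\le8h(r)^2$.
\item[(iii)] $\nu([r,\infty))\le1/h(r)$, and $\nu(\{h>\tau\})\le1/\tau$.
\item[(iv)] $\EE\int_0^{E_t}\nu([t-S_\sigma,\infty))\,d\sigma\le1$.
\end{itemize}
\end{lema}

\begin{proof}
Item (i) follows from $\min\{S_\tau,r\}\le S_\tau^r$. Since $S^r_{E_r}\le2r$, optional stopping gives $k(r)\EE E_r\le2r$. By the Markov property,
$$
\EE E_r^2=2\,\EE\int_0^{E_r}(E_r-\sigma)\,d\sigma\le2(\EE E_r)^2.
$$
Restarting $S$ when it enters $I$ gives the rest of (ii). For (iii), use $r\nu([r,\infty))\le k(r)$ and the fact that $\{h>\tau\}=(r,\infty)$ for some $r$ with $h(r)=\tau$. By the Mecke formula, the left side of (iv) is the expected number of jumps with $S_{\sigma-}<t\le S_\sigma$. There is at most one such jump.
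\end{proof}

\subsection{A renewal estimate}

Item (iv) says that the potential of $\kappa$ is bounded. We need the same property for every nonincreasing function that is dominated by $\kappa$ on average. This is easy when the renewal measure of $S$ has a nonincreasing density $\ell$, but we assume nothing about that measure.

\begin{prop}\label{prop-ren}
There is an absolute constant $C_0$ with the following property. Let $F\ge0$ be nonincreasing on $(0,t]$, with $\int_0^sF\le Lk(s)$ for $0<s\le t$. Then, for every $0<a\le\infty$,
\begin{equation}\label{ren}
\EE\int_0^{\min\{a,E_t\}}F(t-S_\tau)\,d\tau\le C_0L\min\Big\{1,\frac a{h(t)}\Big\}.
\end{equation}
\end{prop}

\begin{proof}
We may take $L=1$. All constants in this proof are absolute. Let $D=t-S_{E_t-}\in[0,t]$, and let $V(r)=\EE O_{[t-r,t)}$ for $0<r\le t$. By Lemma~\ref{lem-S}(ii),
\begin{equation}\label{Vup}
V(r)\le2h(r)\PP(D\le r).
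\end{equation}

\underline{\sc Step 1}. We prove an approximate converse of \eqref{Vup}:
\begin{equation}\label{Vlow}
h(r)\PP(2D\le r)\le2V(r)+Ch(r)^{4/3}h(t)^{-1/3},\qquad0<r\le t.
\end{equation}
Let $r\le t/4$, $I=[t-2r,t)$ and $\tau_0>0$. Suppose that $D\le r$ and $S_{\tau_0}<t/2$. Then $E_{t-2r}>\tau_0$. During the time interval $[E_{t-2r},E_t)$ the process stays in $I$, and its increments, including a possible jump at the left endpoint, add up to at least $r$. The increments of $S^r$ then also add up to at least $r$. Therefore
\begin{equation}\label{flux}
r\PP(D\le r)\le r\PP(S_{\tau_0}\ge t/2)+\EE\int_{(\tau_0,\infty)}\one_I(S_\tau)\,dS^r_\tau.
\end{equation}
The key identity is
$$
\EE\int_{(\tau_0,\infty)}\one_I(S_\tau)\,dS^r_\tau=\EE\int_{\tau_0}^\infty\one_I(S_\tau)\frac{S^r_\tau}\tau\,d\tau.
$$
It holds because, by the Mecke formula, both sides equal
$$
\int_{\tau_0}^\infty\Big(b\,\PP(S_\tau\in I)+\int\min\{s,r\}\PP(S_\tau+s\in I)\,\nu(ds)\Big)d\tau.
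$$
So the last term in \eqref{flux} is at most $k(r)V(2r)+\EE[\Theta O_I]$, where
$$
\Theta=\sup_{\tau\ge\tau_0}\big|S^r_\tau/\tau-k(r)\big|.
$$
Doob's inequality on the intervals $[2^j\tau_0,2^{j+1}\tau_0]$, $j\ge0$, gives $\EE\Theta^2\le16rk(r)/\tau_0$. Also $\EE O_I^2\le32h(r)^2$. Dividing \eqref{flux} by $k(r)$ and using the Cauchy--Schwarz inequality and Lemma~\ref{lem-S}(i), we obtain
$$
h(r)\PP(D\le r)\le V(2r)+Ch(r)\Big(\frac{\tau_0}{h(t)}+\sqrt{\frac{h(r)}{\tau_0}}\Big).
$$
Choose $\tau_0=h(r)^{1/3}h(t)^{2/3}$ and replace $r$ by $r/2$. This gives \eqref{Vlow} for $r\le t/2$. For $r>t/2$ it is trivial, since $h(r)\ge h(t)/2$.

\underline{\sc Step 2}. We integrate \eqref{Vlow} against $\nu$. By Lemma~\ref{lem-S}(iv) and (iii),
$$
\int_{(0,t]}V\,d\nu\le1,\qquad
\int_{(0,t]}h^{4/3}d\nu\le\frac43\int_0^{h(t)}\tau^{1/3}\frac{d\tau}\tau=4h(t)^{1/3}.
$$
Moreover $\int_{[D,2D)}h\,d\nu\le h(2D)/h(D)\le2$ when $D>0$. Hence
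\begin{equation}\label{levels}
\EE\int_{(0,t]}\one_{\{r\ge D\}}h(r)\,\nu(dr)\le C.
\end{equation}

\underline{\sc Step 3}. We now pass from $\kappa$ to $F$. We may replace $F$ by its left-continuous version, which is larger and has the same integrals. Then $F(s)=\nu_F([s,t])$ for a measure $\nu_F$ on $(0,t]$, and the hypothesis reads
\begin{equation}\label{major}
\int\min\{r,s\}\,\nu_F(dr)\le b+\int\min\{r,s\}\,\nu(dr),\qquad0<s\le t.
\end{equation}
The function $\bar h(r)=\inf_{s>0}h(s)(1+r/s)$ is concave and nondecreasing, and $h\le\bar h\le2h$. Fix $0<d\le t$. Let $H(r)$ be $r\bar h(d)/d$ on $[0,d]$, $\bar h(r)$ on $[d,t]$, and $\bar h(t)$ for $r\ge t$. Since $H$ is concave, $H(r)=\int\min\{r,s\}\mu(ds)$, where $\mu=-H''$ is a nonnegative measure on $[d,t]$ of mass $\bar h(d)/d$. Integrating \eqref{major} against $\mu$ gives
\begin{align*}
\int_{[d,t]}h\,d\nu_F&\le\int H\,d\nu_F\le b\frac{\bar h(d)}d+\int H\,d\nu\\
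&\le\frac{\bar h(d)}dk(d)+\int_{[d,t]}\bar h\,d\nu+\bar h(t)\kappa(t)\le4+2\int_{[d,t]}h\,d\nu.
\end{align*}
By monotone convergence the resulting inequality also holds with $(0,t]$ in place of $[d,t]$. Taking $d=D$ and using \eqref{Vup} and \eqref{levels}, we get
$$
\EE\int_0^{E_t}F(t-S_\tau)\,d\tau=\int V\,d\nu_F\le2\,\EE\int_{(0,t]}\one_{\{r\ge D\}}h(r)\,\nu_F(dr)\le C.
$$

\underline{\sc Step 4}. It remains to bound the left side of \eqref{ren} by $Ca/h(t)$. For $\tau<E_{t/2}$ we have $F(t-S_\tau)\le F(t/2)\le1/h(t/2)$, so these times contribute at most $2a/h(t)$. Later times contribute only if $E_{t/2}\le a$, which has probability at most $2a/h(t)$. On that event their conditional contribution is at most $C$. This follows from the strong Markov property at $E_{t/2}$ and Step~3, applied with $t-S_{E_{t/2}}$ in place of $t$ when that number is positive.
\end{proof}

\section{Basic theory}\label{sec-basic}

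\begin{defi}\label{def-mild}
A function $u\ge0$ is a mild solution of \eqref{P} in $Q_T$ if $u\in L^\infty(Q_{T'})$ for every $T'<T$ and
\begin{equation}\label{mild}
u(t)=Z_t*u_0+\Y(u^p)(t)\qquad\text{a.e. in }Q_T.
\end{equation}
\end{defi}

The mild solutions of \cite{FP} satisfy this definition, so by uniqueness they are the ones studied here.

\begin{prop}\label{prop-loc}
For $0\le u_0\in X$ there is a unique maximal mild solution, defined up to a time $T_*\in(0,\infty]$. It belongs to $L^\infty((0,T);X)$ for every $T<T_*$. If $T_*<\infty$, then $u$ is unbounded in $Q_{T_*}$.
\end{prop}

\begin{proof}
For $q=1,\infty$, the operator $\Y$ has norm at most $1/\phi(\lambda)$ with respect to $\operatorname{ess\,sup}_te^{-\lambda t}\|f(t)\|_q$. Replace $u^p$ by the Lipschitz function $\min\{u_+,R\}^p$ and take $\lambda$ large. The contraction principle gives a unique bounded solution $u_R$ of the truncated equation in every $Q_T$, $T<\infty$. It is nonnegative and lies in $L^\infty((0,T);X)$. Any mild solution bounded by $R$ coincides with $u_R$, which proves uniqueness.

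Suppose that $0\le T_*<\infty$ and $u\le K$ in $Q_{T_*}$; the condition is void if $T_*=0$. Take $R=K+\|u_0\|_\infty+2K^ph(T_*+1)+1$. For $0<\delta\le1$, Lemma~\ref{lem-S}(ii) gives
$$
u_R\le\|u_0\|_\infty+2K^ph(T_*+1)+2R^ph(\delta)\qquad\text{in }Q_{T_*+\delta}.
$$
This is at most $R$ for small $\delta$. Then $u_R$ solves \eqref{mild} beyond $T_*$, a contradiction.
\end{proof}

From now on we write
$$
\Phi(\tau)=v(1/\tau)^{p-1}.
$$
This function is bounded and nonincreasing, and the integrand in \eqref{Lambda} is $\Phi(h(s))$.

\section{Blow-up}\label{sec-bu}

We first show that the existence of a solution up to time $t$ bounds the $L^p$ norm of the \emph{linear} evolution. The bound is an integrated form of a known principle: if $u\ge z+\mathcal G(u^p)$ for a Green operator $\mathcal G$ and a superharmonic $z$, then $\mathcal G(z^p)\le z/(p-1)$. That principle goes back to Brezis and Cabr\'e \cite{BC}, see also \cite{KV}. Grigor'yan and Verbitsky \cite{GV} proved it for nonlocal kernels. We give a direct proof for mild solutions.

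\begin{prop}\label{prop-nec}
For every $t<T_*$,
\begin{equation}\label{nec}
\int_0^t\|Z_s*u_0\|_p^p\,ds\le\frac{k(t)}{p-1}\|u_0\|_1.
\end{equation}
\end{prop}

\begin{proof}
Write $u=z+\zeta$, with $z(s)=Z_s*u_0$ and $\zeta=\Y(u^p)$. The Markov property and the semigroup property give
$$
P_\tau z(s)=\EE[G_{E_s}*u_0;\,\tau<E_s]\le z(s),\qquad\zeta-P_\tau\zeta=\int_0^\tau P_\sigma(u^p)\,d\sigma.
$$
On $[0,\infty)^2$ define $W(0,\zeta)=0$ and, for $z>0$,
$$
W(z,\zeta)=\int_0^\zeta\Big(\frac z{z+r}\Big)^pdr.
$$
This function is homogeneous of degree one and concave in $\zeta$, hence jointly concave. It is nondecreasing in each variable, and $0\le W\le z/(p-1)$. Put $w=W(z,\zeta)$, and set $z/u=0$ where $z=0$. By Jensen's inequality, monotonicity in $z$ and concavity in $\zeta$,
$$
P_\tau w\le W(P_\tau z,P_\tau\zeta)\le W(z,P_\tau\zeta)\le w-(z/u)^p(\zeta-P_\tau\zeta).
$$
We integrate over $Q_t$. Since $\|w(s)\|_1\le\|u_0\|_1/(p-1)$, Lemma~\ref{lem-S}(i) yields
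\begin{align*}
\int_{Q_t}(z/u)^p\int_0^\tau P_\sigma(u^p)\,d\sigma&\le\int_{Q_t}(w-P_\tau w)\\
&=\EE\int_{(t-S_\tau)_+}^t\|w(s)\|_1\,ds\le\frac{\tau k(t)}{p-1}\|u_0\|_1.
\end{align*}
Divide by $\tau$ and let $\tau\to0$. As $P_\sigma(u^p)\to u^p$ in $L^1(Q_t)$ and $z/u\le1$, we obtain \eqref{nec}.
\end{proof}

\begin{teo}\label{teo-bu}
Let $u_0\not\equiv0$, and choose $0<\delta\le1$ such that $|\widehat u_0(\xi)|\ge\|u_0\|_1/2$ for $|\xi|\le\delta$. Then
$$
\big(\delta^N\|u_0\|_1\big)^{p-1}\Lambda(T_*)\le C(N,p).
$$
\end{teo}

\begin{proof}
Fix $s>0$ and let $\rho=Z_s*u_0/\|u_0\|_1$, a probability density. By Jensen's inequality and Lemma~\ref{lem-S}(ii),
$$
\widehat Z_s(\xi)=\EE e^{-E_sm(\xi)}\ge e^{-2h(s)m(\xi)}.
$$
So $|\widehat\rho|\ge e^{-8}/2$ on the set $\Omega=\{|\xi|\le\delta:m(\xi)\le4/h(s)\}$. By Lemma~\ref{lem-v}, $|\Omega|\ge c\delta^Nv(1/h(s))$.

With $n=\max\{2,p'\}$ we have $\int|\widehat\rho|^n\le C\|\rho\|_p^{p'}$. For $p\le2$ this is the Hausdorff--Young inequality. For $p>2$ it follows from Plancherel's identity and interpolation with $\|\rho\|_1=1$. Therefore $\|\rho\|_p^p\ge c|\Omega|^{p-1}$, that is,
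$$
\|Z_s*u_0\|_p^p\ge c\,\delta^{N(p-1)}\|u_0\|_1^p\,\Phi(h(s)).
$$
Insert this in \eqref{nec} and take the supremum over $t<T_*$.
\end{proof}

This proves Theorem~\ref{main}(i). The number $\delta$ does not change when $u_0$ is multiplied by a constant, so the upper bound in (iii) follows as well, whether or not $T_\varepsilon$ is finite. For large $\varepsilon$ it gives $\Lambda(T_\varepsilon)<\Lambda(1)$, and hence $T_\varepsilon<1$.

\section{Global solutions}\label{sec-gl}

We estimate the solution in the single norm $[\,\cdot\,]_p$. Note that $[f^p]_1=[f]_p^p$ for $f\ge0$, and that $[f]_q$ dominates both $\|f\|_q$ and $\|f\|_\infty$. Proposition~\ref{prop-G} provides a bounded nonincreasing function $\eta$ such that
\begin{equation}\label{smooth}
[G_\tau*f]_p\le\eta(\tau)[f]_1,\qquad\eta(\tau)\le C\sum_{j\ge0}4^{-j}\Phi(2^{-j}\tau)^{1/p}.
\end{equation}
The barrier will be a multiple of the bounded nonincreasing function
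$$
y(t)=\frac1{h(t)}\int_0^{h(t)}\eta(\tau)\,d\tau.
$$

We begin with two elementary facts. Since $s\Phi(h(s))\le\int_0^s\Phi(h(r))\,dr$,
\begin{equation}\label{weak}
\tau\Phi(\tau)\le\Lambda(T)\qquad\text{for }\tau=h(s),\ 0<s<T.
\end{equation}
Next let $dk=b\delta_0+\kappa(r)\,dr$. Differentiating $hk=s$ gives $h'k+h\kappa=1$. By Fubini's theorem, every measurable $\Psi\ge0$ then satisfies
\begin{equation}\label{split}
\int_0^t\Psi(h(s))\,ds=\int_{[0,t]}\int_{h(r)}^{h(t)}\Psi(\tau)\,d\tau\,dk(r)+\int_0^t\Psi(h(s))h(s)\kappa(s)\,ds.
\end{equation}
If $\Psi$ is nonincreasing, then $\tau\Psi(\tau)\le\int_0^\infty\Psi$, and so
\begin{equation}\label{strong}
\int_0^t\Psi(h(s))\,ds\le2k(t)\int_0^\infty\Psi(\tau)\,d\tau.
\end{equation}

\begin{lema}\label{lem-y}
For $0<t<T$ we have $\int_0^ty^p\le C\Lambda(T)k(t)$, where $C$ depends only on $p$ and $\mathcal L_x$.
\end{lema}

\begin{proof}
Write $\Lambda=\Lambda(T)$ and let $\theta\ge1$. By \eqref{weak}, for $0\le r\le t$,
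$$
\int_{h(r)}^{h(t)}\Phi(\tau/\theta)\,d\tau=\theta\int_{h(r)/\theta}^{h(t)/\theta}\Phi\le\theta\Lambda\log\theta+\theta\int_{h(r)}^{h(t)}\Phi,
$$
and $\Phi(h(r)/\theta)h(r)\le\theta\Lambda$ when $r>0$. We apply \eqref{split} to $\Phi(\cdot/\theta)$ and then to $\Phi$, and get
\begin{equation}\label{dil}
\int_0^t\Phi(h(s)/\theta)\,ds\le\theta(2+\log\theta)\Lambda k(t).
\end{equation}
On the other hand, since $\eta$ is nonincreasing, \eqref{smooth} gives
$$
y(s)\le\sum_{i\ge1}2^{-i}\eta(2^{-i}h(s))\le C\sum_{n\ge0}2^{-n}\Phi(2^{-n}h(s))^{1/p}.
$$
By Minkowski's inequality and \eqref{dil},
$$
\|y\|_{L^p(0,t)}\le C(\Lambda k(t))^{1/p}\sum_{n\ge0}2^{-n}\big(2^n(2+n)\big)^{1/p}.
$$
The series converges because $p>1$.
\end{proof}

\begin{teo}\label{teo-gl}
There is $c_0>0$, depending only on $p$ and $\mathcal L_x$, with the following property. If $0<T\le\infty$ and $[u_0]_1^{p-1}\Lambda(T)\le c_0$, then the solution exists and is bounded in $Q_T$. Moreover, for $0<t<T$,
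$$
[u(t)]_p\le2[u_0]_1\,y(t)\le C[u_0]_1\Big(\frac{\Lambda(T)}{h(t)}\Big)^{1/p}.
$$
\end{teo}

\begin{proof}
Put $\delta=[u_0]_1$ and $F=y^p$. By Lemma~\ref{lem-y}, $F$ satisfies the hypothesis of Proposition~\ref{prop-ren} for every $t<T$, with $L=C\Lambda(T)$. In particular $F(t)\le L/h(t)$, which is the second inequality in the statement.

\underline{\sc Step 1}. Let $\mu$ be a measure on $[0,\infty)$ with $\mu([0,a])\le\min\{1,a/h(t)\}$ for all $a>0$. Since $\eta$ is nonincreasing, the layer cake formula gives $\int\eta\,d\mu\le y(t)$. By Lemma~\ref{lem-S}(i) this applies to the law of $E_t$, so
\begin{equation}\label{lin}
[Z_t*u_0]_p\le\delta\,\EE\eta(E_t)\le\delta y(t).
\end{equation}
By Proposition~\ref{prop-ren} it also applies to the measure
$$
\mu(d\tau)=(C_0L)^{-1}\EE[F(t-S_\tau);S_\tau<t]\,d\tau.
$$
Hence, if $[f(s)]_1\le F(s)$ for $0<s\le t$, then
\begin{equation}\label{duh}
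[\Y f(t)]_p\le\int_0^\infty\eta(\tau)\,\EE[F(t-S_\tau);S_\tau<t]\,d\tau\le C_0Ly(t).
\end{equation}

\underline{\sc Step 2}. Define $w_0=0$ and $w_{n+1}(t)=Z_t*u_0+\Y(w_n^p)(t)$. This sequence is nondecreasing. If $[w_n]_p\le2\delta y$ on $(0,T)$, then $[w_n^p]_1\le(2\delta)^pF$, and \eqref{lin} and \eqref{duh} give
$$
[w_{n+1}(t)]_p\le\big(\delta+(2\delta)^pC_0L\big)y(t)\le2\delta y(t),
$$
provided $2^p\delta^{p-1}C_0L\le1$. This condition fixes $c_0$. By monotone convergence the limit satisfies \eqref{mild} and the same bound. It is bounded because $y$ is, so it is the mild solution.
\end{proof}

Taking $T=\infty$ proves Theorem~\ref{main}(ii). If $T_\varepsilon<\infty$, the solution is unbounded in $Q_{T_\varepsilon}$, so $(\varepsilon[\varphi]_1)^{p-1}\Lambda(T_\varepsilon)>c_0$. This is the lower bound in (iii), and the proof of Theorem~\ref{main} is complete.

\begin{rem}
In \cite[Theorem 5.1]{FP} only $\|u_0\|_1$ has to be small, once a bound $\|u_0\|_\infty\le K$ is fixed. The same is true here if $\Lambda(\infty)<\infty$ and every $G_\tau$, $\tau>0$, is absolutely continuous. The latter holds for every nonintegrable function $\J$, see \cite[Theorem 27.7]{Sa}.

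Indeed, take $K\ge1$ and $a,\delta\in(0,1)$. Since $G_a\in L^1$, we have $[G_a*u_0]_1\le\delta$ when $\|u_0\|_1$ is small. Then $[G_\tau*u_0]_p\le K\one_{\{\tau\le2a\}}+\delta\eta(\tau/2)$. As in Step~1, $[Z_t*u_0]_p\le y_1+2\delta y$, where $y_1=K\min\{1,2a/h(t)\}$. By \eqref{strong}, $\int_0^ty_1^p\le CaK^pk(t)$. The induction of Step~2 now gives $[w_n]_p\le y_1+3\delta y$ as soon as $C(aK^p+\delta^p\Lambda(\infty))\le\delta$. This holds if we choose first $\delta$ and then $a$ small.
\end{rem}

\section{The critical exponent}\label{sec-crit}

By \eqref{weak} and \eqref{strong}, for every time operator satisfying \eqref{K},
\begin{equation}\label{sand}
\sup_{\tau>0}\tau\Phi(\tau)\le\Lambda(\infty)\le2\int_0^\infty\Phi(\tau)\,d\tau.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor-exp}]
If $p<p_*$, the left side of \eqref{sand} is infinite. If $p>p_*$, there is $0<q<p-1$ with $v(\lambda)^q=O(\lambda)$. Then $\Phi(\tau)=O(\tau^{-(p-1)/q})$, and the right side is finite. In both cases Theorem~\ref{main} applies.

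Under \eqref{J0}, Lemma~\ref{lem-m} shows that $N(p_*-1)$ is the infimum of those $\sigma>0$ for which $r^\sigma=O(M(r))$ as $r\to0$. This infimum equals $\limsup_{r\to0}\log M(r)/\log r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-crit}]
(a) The condition says that $\tau\Phi(\tau)$ is bounded, which is necessary by \eqref{sand}. If it holds, then \eqref{K*} gives $\Phi(h(s))\le Ck(s)/s\le C\kappa(s)$ for large $s$, so $\Lambda(\infty)<\infty$. The reformulation under \eqref{J0} is in Lemma~\ref{lem-m}.

(b) Here $k(s)\asymp1$ and $h(s)\asymp s$ for $s\ge1$. As $\Phi$ is monotone, $\Lambda(\infty)<\infty$ if and only if $\int_1^\infty\Phi<\infty$. Now put $\lambda=1/\tau$.

(c) We have $v(\lambda)\asymp\lambda^{N/\beta}$ for $\lambda\le1$, so $p_*=1+\beta/N$. For $p=p_*$, condition \eqref{K*} is sufficient by (a). Conversely, suppose $\Lambda(\infty)<\infty$. Since $\Phi(h(s))\asymp k(s)/s$ for $s\ge1$, there is $C_1$ such that $\int_1^tk(s)s^{-1}ds\le C_1k(t)$ for all $t\ge1$. With $R=e^{2C_1}$,
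$$
2C_1k(t)\le\int_t^{Rt}\frac{k(s)}s\,ds\le C_1k(Rt)\le C_1\big(k(t)+Rt\kappa(t)\big).
$$
Hence $k(t)\le Rt\kappa(t)$ for $t\ge1$, which gives \eqref{K*}.
\end{proof}

\begin{rem}
Let $m(\xi)\asymp|\xi|^\beta$ for $|\xi|\le1$. If $\kappa(t)\asymp t^{-\alpha}$ at infinity and $p<p_*$, then $\Lambda(T)\asymp T^{\alpha(1-N(p-1)/\beta)}$ for large $T$. Theorem~\ref{main}(iii) gives
$$
T_\varepsilon\asymp\varepsilon^{-\frac{\beta(p-1)}{\alpha(\beta-N(p-1))}}\qquad\text{as }\varepsilon\to0.
$$
If $p=p_*$, and $\kappa$ is integrable or $\kappa(t)\asymp1/t$ at infinity, then $\Lambda(T)\asymp\log T$ and $\log T_\varepsilon\asymp\varepsilon^{1-p}$.
\end{rem}

\appendix
\section{The equation without memory}

\subsection{The symbol}
The function $m$ is continuous and $m(0)=0$, so $v(\lambda)>0$ for every $\lambda>0$.

\begin{lema}\label{lem-v}
For $0<\delta\le1$ and $\lambda>0$,
$$
|\{|\xi|\le\delta:m(\xi)\le4\lambda\}|\ge c(N)\delta^Nv(\lambda).
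$$
\end{lema}

\begin{proof}
Cover the unit ball by $C\delta^{-N}$ cubes of diameter $\delta$. One of them meets $\{|\xi|\le1:m\le\lambda\}$ in a set $U$ of measure at least $c\delta^Nv(\lambda)$. Fix $\xi_0\in U$. By \eqref{J}, $m(\xi-\xi_0)\le2m(\xi)+2m(\xi_0)$. So $U-\xi_0$ is contained in the set in the statement.
\end{proof}

\begin{lema}\label{lem-m}
Under \eqref{J0} we have $m(\xi)\asymp M(|\xi|)$ for $|\xi|\le1$. Consequently, for $q>0$, $v(\lambda)^q=O(\lambda)$ as $\lambda\to0$ if and only if $r^{Nq}=O(M(r))$ as $r\to0$.
\end{lema}

\begin{proof}
Clearly $m(\xi)\le2M(|\xi|)$. If $N\ge2$, the mean of $1-\cos(s\theta_1)$ over $\theta$ in the unit sphere is continuous and positive for $s>0$. It behaves like $s^2/(2N)$ at zero and tends to $1$ at infinity. It is therefore comparable to $\min\{1,s^2\}$, and the lower bound follows.

If $N=1$, let $r=|\xi|$ be so small that $\J$ is nonincreasing on $(1/r,\infty)$. For $z>0$ outside the intervals $I_n=\{z:|rz-2\pi n|<1\}$, $n\ge1$, we have $1-\cos(rz)\ge c\min\{1,r^2z^2\}$. The intervals $I_n-2/r$ are disjoint, lie in $(1/r,\infty)$ and avoid all the $I_j$. Since $\int_{I_n}\J\le\int_{I_n-2/r}\J$, we get $m(\xi)\ge cM(r)$. For $r\le1$ bounded away from zero, both functions are continuous and positive.

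The last assertion follows from two implications. First, $v(2M(r))\ge cr^N$ for $r\le1$. Second, $m(\xi)\ge c|\xi|^{Nq}$ on the unit ball implies $v(\lambda)\le C\lambda^{1/q}$.
\end{proof}

\subsection{The heat kernel}
Put $g(\tau)=\int_{|\xi|\le1}e^{-\tau m(\xi)}d\xi$. We use Esseen's concentration inequality \cite{Es}:
\begin{equation}\label{esseen}
\sup_xG_\tau(B_R(x))\le C(N,R)\,g(\tau).
\end{equation}
To prove it, take a Schwartz function $\chi\ge0$ with $\chi(0)>0$ and $\widehat\chi$ supported in the unit ball. Fourier inversion gives $\chi*G_\tau\le Cg(\tau)$, and \eqref{esseen} follows by covering $B_R(x)$ with finitely many small balls.

\begin{prop}\label{prop-G}
Both inequalities in \eqref{smooth} hold with $\eta(\tau)=Cg(\tau/2)^{1/p'}$.
\end{prop}

\begin{proof}
Suppose first that $G_1$ is not singular. Write $G_1=\mu+\psi$, where $\psi\ge0$ is a bounded function with compact support and $\mu\ge0$ is a measure of mass $\theta\in(0,1)$. For every integer $n\ge0$,
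$$
G_n=\mu^{*n}+\psi*\sum_{i=0}^{n-1}\mu^{*i}*G_{n-1-i},
$$
and the sum has mass at most $1/(1-\theta)$. Take $n=\lfloor\tau/2\rfloor$ and write $G_\tau=G_n*G_{\tau-n}$. By \eqref{esseen}, $\|\psi*G_{\tau-n}\|_\infty\le Cg(\tau/2)$, so
$$
\|G_\tau*f\|_\infty\le\theta^n\|f\|_\infty+Cg(\tau/2)\|f\|_1.
$$
Also $g(\tau/2)\ge v(\log(1/\theta))\theta^{\tau/2}\ge c\theta^n$. Hence $\|G_\tau*f\|_\infty\le Cg(\tau/2)[f]_1$. Interpolating with $\|G_\tau*f\|_1\le\|f\|_1$, and using that $g$ is bounded, we obtain the first inequality in \eqref{smooth}.

Now let $G_1$ be singular, and put $U=[0,1)^N$. By the triangle inequality and invariance under integer translations, it is enough to consider $f=\one_U$. On $n+U$ we have $G_\tau*\one_U\le a_n:=G_\tau(n+(-1,1)^N)$. Here $\sum_na_n\le2^N$, and $a_n\le Cg(\tau)$ by \eqref{esseen}. Thus $[G_\tau*\one_U]_p^p\le Cg(\tau)^{p-1}\le Cg(\tau/2)^{p-1}$.

Finally, splitting the unit ball according to the dyadic size of $\tau m(\xi)$ gives
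$$
g(\tau/2)\le v(1/\tau)+\sum_{j\ge1}e^{-2^{j-2}}v(2^j/\tau).
$$
Raise this to the power $1/p'<1$ and use $v(2^j/\tau)^{1/p'}=\Phi(2^{-j}\tau)^{1/p}$. This gives the second inequality in \eqref{smooth}.
\end{proof}

\end{document}
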